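\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Lem}{Lemma}[section]
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\Rr}{{\mathscr R}}
\newcommand{\GG}{{\mathscr G}}
\newcommand{\DD}{{\mathscr D}}
\newcommand{\Nn}{{\mathscr N}}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\QED}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Best Constants in the Flux Quantum Inequality}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
A quantum particle with positive momentum may have negative probability flux.
Eveson, Fewster and Verch showed that the flux, averaged in space against a
weight $|g|^2$, is at least $-C(\hbar/m)\int|g'|^2$ with $C=1/(8\pi)$. We study
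the best constant $C_N$ in this inequality for the total flux of at most $N$
right-moving fermions, and prove that
\[
\frac1{27\pi}<C_1\le C_N<\frac1{24\pi}\quad\hbox{for every $N$},
\qquad \lim_{N\to\infty}C_N=\frac1{24\pi}\,.
\]
Thus $1/(24\pi)$ is the sharp constant when the particle number is
unrestricted, but is not sharp for any fixed particle number. For one particle,
the known bound improves by a factor of more than three, and we show that the
best constant is attained.}

\section{Introduction}

A classical particle with positive momentum moves to the right. In quantum
mechanics, interference between right-moving plane waves can carry probability
to the left. This effect, known as backflow, was noticed by
Allcock~\cite{Allcock}. Its extent in time was investigated by Bracken and
Melloy~\cite{BM}; later work treats repeated backflow~\cite{FKK} and identical
particles~\cite{Barbier,BG}.

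The extent of backflow in space is limited by a quantum inequality (QI) of
Eveson, Fewster and Verch~\cite{EFV}. It states that the flux $j_\psi$ of a
normalised right-moving state of a particle of mass $m$ obeys
\begin{equation}
\int j_\psi(x)|g(x)|^2\,dx\ge-\frac{\hbar}{8\pi m}\int|g'(x)|^2\,dx
\label{eq:EFV}
\end{equation}
for all smooth compactly supported $g$. Numerical results in~\cite{EFV} indicate
that, for four particular weights, this bound is too weak by factors between $3$
and $7$. Bostelmann, Cadamuro and Lechner~\cite{BCL} used~\eqref{eq:EFV} to bound
backflow in scattering situations. We know of no improvement of the constant in
the backflow literature.

Quantum field theory supplies a natural candidate for the best constant.
Extending work of Flanagan~\cite{Flanagan} (see also Vollick~\cite{Vollick}),
Fewster and Hollands~\cite{FH} proved the sharp bound
$\int\langle T(x)\rangle g(x)^2dx\ge-\frac{c}{12\pi}\int g'(x)^2dx$ for a chiral
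stress tensor $T$ of central charge $c$. The Majorana field has $c=1/2$, and its
energy density in a Slater determinant of right-moving wave-functions is, with
$\hbar=m=1$, the sum of their fluxes. Up to domain questions, therefore,
\cite{FH} already implies~\eqref{eq:EFV} with $1/(24\pi)$ in place of $1/(8\pi)$,
although we have not seen this consequence noted. The same factor of three is
familiar in field theory~\cite{Dawson}. However, the states used to saturate the
field theoretic bound are superpositions of different particle numbers, and $T$
contains pair creation terms which have no counterpart in the flux. So these
results do not decide whether $1/(24\pi)$ is optimal in quantum mechanics.

We settle that question here. For one particle, or any fixed number of fermions,
the best constant is strictly smaller than the conformal one. As the number of
fermions grows, it converges to the conformal one. We also locate the
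one-particle constant between $1/(27\pi)$ and $1/(24\pi)$ and prove that it is
attained, but we do not find its exact value.

The results are stated in Sect.~\ref{sect:flux}, where we also use Flanagan's
change of variable to derive the bound $1/(24\pi)$ with an exact remainder. In
Sect.~\ref{sect:strict} we show that this remainder cannot be made arbitrarily
small with a fixed number of particles. Sect.~\ref{sect:trial} gives the lower
bounds on the constants, and Sect.~\ref{sect:extremal} constructs an extremiser.
No field theory is used in the proofs.

\section{The flux quantum inequality}\label{sect:flux}

\subsection{Statement of results}

We write $\widehat\psi(k)=\int e^{-ikx}\psi(x)\,dx$ and denote the $L^2$-norm by
$\|\cdot\|$. Let $\HH_\pm\subset L^2(\RR)$ consist of the functions whose Fourier
transforms vanish for $\pm k<0$, and let $P_+$ be the projection onto $\HH_+$. As
in~\cite{EFV}, the class of right-moving states and the flux are
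\[
\Rr=\{\psi\in\HH_+:\psi'\hbox{ is continuous and square-integrable}\}\,,\qquad
j_\psi=\frac\hbar m\,\Im\overline\psi\psi'\,.
\]
Fermions occupying orthonormal states $\psi_n$ have total flux
$\sum_nj_{\psi_n}$. Let $C_N$ be the least constant such that
\begin{equation}
\sum_n\int j_{\psi_n}(x)|g(x)|^2\,dx\ge-C_N\frac\hbar m\int|g'(x)|^2\,dx
\label{eq:CN}
\end{equation}
for all complex-valued $g\in C_0^\infty(\RR)$ and all orthonormal families in
$\Rr$ with at most $N$ members. Clearly $C_1\le C_2\le\cdots$,
and~\eqref{eq:EFV} says that $C_1\le1/(8\pi)$. We will prove the following.

\begin{itemize}
\item[(I)] For every $N$, we have $C_N<1/(24\pi)$.
\item[(II)] As $N\to\infty$,
\[
C_N=\frac1{24\pi}-O\left(\frac{(\log N)^2}{N^2}\right).
\]
In particular, $1/(24\pi)$ is the best constant valid for all particle numbers.
\item[(III)] $C_1>1/(27\pi)$.
\item[(IV)] The constant $C_1$ is attained. More precisely, the one-particle
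inequality extends to all real $g$ with $g'\in L^2(\RR)$ and all normalised
$\psi\in\HH_+$ for which $g\psi$ has finite $\dot H^{1/2}$-seminorm, the averaged
flux being defined by Eq.~\eqref{eq:jQ} below. Equality holds for some such pair
with $g'\ne0$.
\end{itemize}

Some consequences are worth recording before we turn to the proofs.
\begin{enumerate}
\item Suppose the total flux of finitely many right-moving fermions is at most
$-M$ on an interval of length $a$. Letting $g$ approach the lowest Dirichlet
eigenfunction of the interval gives $M<\pi\hbar/(24ma^2)$, whatever the particle
number. The bound in~\cite{EFV}, stated for one particle, is $\pi\hbar/(8ma^2)$.

\item The table gives the ratio of each analytic bound to the optimal
one-particle bound computed numerically in~\cite{EFV}.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Weight & Constant $1/(8\pi)$ & Constant $1/(24\pi)$\\ \hline\hline
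Gaussian & 4.12 & 1.37\\
Squared Lorentzian & 6.67 & 2.22\\
Truncated cosine & 3.38 & 1.13\\
Smoothed truncated cosine & 3.63 & 1.21\\ \hline
\end{tabular}
\end{center}
The third row is numerical evidence for a lower bound of about $1/(27.07\pi)$ on
$C_1$. Statement (III) is slightly stronger, and rests on integrals evaluated in
closed form.

\item The dynamical QI of~\cite[Sect.~4]{EFV} also improves. In the notation used
there, suppose the local spectral measure obeys $d\mu_x(E)\le\sigma\,dE$ on
$[a,\infty)$, and let $\psi\in P_{[a,\infty)}\HH_{k+1}$ be normalised. By the
spectral theorem, $\psi_t(x)=\int_{[a,\infty)}e^{-iEt/\hbar}A(E)\,d\mu_x(E)$,
where $\int|A|^2d\mu_x\le1$ and $\int E^2|A|^2d\mu_x<\infty$. Hence
$\varphi(t)=e^{-iat/\hbar}\overline{\psi_t(x)}$ lies in $\Rr$, with
$\|\varphi\|^2\le2\pi\hbar\sigma$. For real $g\in C_0^\infty(\RR)$, the
time-averaged energy and probability densities therefore satisfy
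\[
\langle h_x(g^2)\rangle_\psi-a\langle\rho_x(g^2)\rangle_\psi
=\hbar\int g^2\,\Im\overline\varphi\varphi'\,dt
\ge-2\pi C_1\hbar^2\sigma\|g'\|^2\,.
\]
Here $2\pi C_1<1/12$. When $d\mu_x=\sigma\,dE$, as for a free particle in the
plane, the coefficient given by~\cite{EFV} is $1/4$.
\end{enumerate}

\subsection{Preliminaries}

{}From now on $\hbar=m=1$, and $c$ denotes a finite constant which may change
from line to line. The $\dot H^{1/2}$-seminorm of $u\in L^2_{\rm loc}(\RR)$ is
defined by
\[
\|u\|_*^2=\frac1{2\pi}\iint\frac{|u(x)-u(y)|^2}{(x-y)^2}\,dx\,dy\,.
\]
When this is finite, $\widehat u$ is a function away from $k=0$, and
\[
\|u\|_*^2=\|u\|_+^2+\|u\|_-^2\,,\qquad\hbox{where}\quad
\|u\|_\pm^2=\int_0^\infty\frac{dk}{2\pi}\,k\,|\widehat u(\pm k)|^2\,.
\]
Modulo constants, such functions form the Hilbert space $\dot H^{1/2}$. A
sequence which is bounded in $\dot H^{1/2}$ and converges in the sense of tempered
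distributions also converges weakly in $\dot H^{1/2}$, to the same limit.

Put $Q(u)=\|u\|_+^2-\|u\|_-^2$, and let $Q(\cdot,\cdot)$ be the associated
Hermitian form. If $u,u'\in L^2$ then $Q(u)=\Im\int\overline uu'\,dx$. Thus
\begin{equation}
\int j_\psi\,g^2\,dx=Q(g\psi)
\label{eq:jQ}
\end{equation}
whenever $\psi\in\Rr$, $g$ is real, and $g$ and $g'$ are bounded.

Let $\GG$ be the class of smooth, strictly positive functions which equal a
single constant outside a compact set. The value of $C_N$ is unchanged if
$C_0^\infty(\RR)$ is replaced by $\GG$ in~\eqref{eq:CN}. In one direction, if
$g\in C_0^\infty(\RR)$ then $g_\epsilon=(|g|^2+\epsilon^2)^{1/2}\in\GG$ obeys
$|g_\epsilon'|\le|g'|$, and we may let $\epsilon\to0$ because $j_\psi$ is
integrable. For the other, note that any real $g$ with $g'\in L^2$ satisfies
\begin{equation}
|g(x)-g(y)|\le\|g'\|\,|x-y|^{1/2}
\label{eq:holder}
\end{equation}
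and is $o(|x|^{1/2})$ at infinity. Cutting off and mollifying therefore gives
real $g_r\in C_0^\infty(\RR)$ with
\begin{equation}
g_r\to g\ \hbox{locally uniformly},\qquad \|g_r'-g'\|\to0\,.
\label{eq:cutoff}
\end{equation}
If $g\in\GG$, the $g_r$ are uniformly bounded, so~\eqref{eq:CN} passes to the
limit.

We will also use two classical facts about Hardy
spaces~\cite[Ch.~II]{Garnett}.
\begin{itemize}
\item[(H1)] A nonzero element of $\HH_+$ is nonzero almost everywhere.
\item[(H2)] Multiplication by a bounded function whose Fourier transform is
supported in $\pm[0,\infty)$ maps $\HH_\pm$ into itself.
\end{itemize}

\subsection{An exact remainder}

The proof of~\eqref{eq:EFV} in~\cite{EFV} discards $\|g\psi\|_+^2$ and bounds
$\|g\psi\|_-^2$ by a Hilbert--Schmidt norm. Now $Q$ is invariant under increasing
changes of variable, but its two parts are not. We make the change of variable
of~\cite{Flanagan} before splitting $Q$.

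Given $g\in\GG$ and $x_0\in\RR$, set
\begin{equation}
V(x)=\int_{x_0}^x\frac{dy}{g(y)^2}\,,\qquad X=V^{-1}\,,\qquad
U\psi=(g\psi)\circ X=\sqrt{X'}\,(\psi\circ X)\,.
\label{eq:U}
\end{equation}
Then $U$ is unitary on $L^2(\RR)$, and $Q(g\psi)=Q(U\psi)$ for $\psi\in\Rr$. The
next lemma is the one-particle form of the Schwarzian anomaly used
in~\cite{Flanagan,FH}.

\begin{Lem}\label{lem:sum}
For $g\in\GG$ and any orthonormal basis $(\psi_n)$ of $\HH_+$,
\[
\sum_{n=1}^\infty\|U\psi_n\|_-^2=\frac{\|g'\|^2}{24\pi}\,.
\]
\end{Lem}

\Proof The kernel of $P_+$ is
$\frac12\delta(x-y)+\frac i{2\pi}\,{\rm p.v.}\,(x-y)^{-1}$. Principal values are
preserved by smooth changes of variable, so $UP_+U^*-P_+$ has kernel
$iL/(2\pi)$, where
\[
L(v,w)=\frac{\sqrt{X'(v)X'(w)}}{X(v)-X(w)}-\frac1{v-w}\,.
\]
The function $L$ is smooth and antisymmetric. Since $X'$ is constant outside a
compact interval $J$, it vanishes unless the segment from $v$ to $w$ meets $J$.
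Since $X'$ is bounded above and away from zero, $|L(v,w)|\le c/(1+|v-w|)$. It
follows that $\int|L(w+r,w)|\,dw$ is bounded in $r$, and that
\[
D(r)=\int L(w+r,w)\,dw
\]
is smooth, bounded and odd. Taylor expansion gives
\[
L(w+r,w)=\frac r{12}\left[\left(\frac{X''}{X'}\right)'
-\frac12\left(\frac{X''}{X'}\right)^2\right](w)+O(r^2)\,.
\]
Using $X''/X'=2(gg')\circ X$ and $dw=dx/g^2$, we find
$D'(0)=-\frac16\|g'\|^2$.

For $\epsilon>0$, define $\kappa\in\HH_-$ by
$\widehat\kappa(k)=|k|^{1/2}e^{-\epsilon|k|/2}$ for $k<0$. This function is smooth
and $O(|v|^{-3/2})$, hence integrable. Write $\kappa_a(v)=\kappa(v-a)$. Then
$P_+\kappa_a=0$, and
\[
\int da\,\overline{\kappa_a(w+r)}\,\kappa_a(w)=\frac1{2\pi(\epsilon-ir)^2}\,.
\]
The bounds on $L$ and $\kappa$ justify the use of Fubini's theorem in the
calculation
\begin{align*}
\sum_n\int_0^\infty\frac{dk}{2\pi}\,ke^{-\epsilon k}|\widehat{U\psi_n}(-k)|^2
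&=\int da\,\ip{\kappa_a}{UP_+U^*\kappa_a}\\
&=\frac i{4\pi^2}\int\frac{D(r)\,dr}{(\epsilon-ir)^2}
=-\frac1{2\pi^2}\int\frac{D(r)}r\,\frac{\epsilon r^2\,dr}{(\epsilon^2+r^2)^2}\,.
\end{align*}
As $\epsilon\to0^+$, the last expression tends to $-D'(0)/(4\pi)$. Monotone
convergence applies to the first. \QED

Given orthonormal $\psi_1,\dots,\psi_N\in\Rr$, complete them to an orthonormal
basis of $\HH_+$. The lemma and Eq.~\eqref{eq:jQ} yield
\begin{equation}
\sum_{n\le N}\int j_{\psi_n}g^2\,dx+\frac{\|g'\|^2}{24\pi}
=\sum_{n\le N}\|U\psi_n\|_+^2+\sum_{n>N}\|U\psi_n\|_-^2\,.
\label{eq:remainder}
\end{equation}
The right-hand side is nonnegative, so $C_N\le1/(24\pi)$.

\section{Strict improvement at fixed particle number}\label{sect:strict}

To prove (I) we must show that the remainder in~\eqref{eq:remainder} is bounded
away from zero when $N$ is fixed and $\|g'\|=1$. We first extract a nontrivial
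limit from a sequence of weights and states. We then show that a vanishing
remainder would force this limit to have an impossible property.

\subsection{A compactness lemma}

The averaged flux, inner products of states and $\|g'\|$ are all unchanged by the
transformations
\begin{equation}
g(x)\mapsto a^{-1/2}g(ax+\xi)\,,\qquad
\psi(x)\mapsto a^{1/2}\psi(ax+\xi)\qquad(a>0,\ \xi\in\RR)\,.
\label{eq:affine}
\end{equation}
We use them to secure nonzero weak limits, a method familiar from the study of
Sobolev inequalities~\cite{Lieb,Gerard}.

\begin{Lem}\label{lem:compact}
Let $g_l\in\GG$ and $\psi_l\in\Rr$ obey $\|g_l'\|=\|\psi_l\|=1$ and
$Q(g_l\psi_l)\le-\delta<0$. After applying transformations~\eqref{eq:affine} and
passing to a subsequence, the following hold:
\begin{itemize}
\item[(a)] $\psi_l\to\psi$ weakly in $L^2$, where $0\ne\psi\in\HH_+$;
\item[(b)] $g_l\to g$ locally uniformly, where $g\ge0$ and $0<\|g'\|\le1$;
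\item[(c)] $g_l\psi_l\to g\psi$ weakly in $\dot H^{1/2}$.
\end{itemize}
\end{Lem}

\Proof Consider first a single pair $g,\psi$ from the sequence. For $y>0$, let
$\psi_y(x)=\psi(x+iy)$ be the holomorphic extension of $\psi$, and put
\[
b_y(x)=\int_0^\infty\frac{dq}{2\pi}\,4q^2y\,e^{-qy-iqx}\,\widehat g(-q)\,.
\]
The constant value of $g$ at infinity does not contribute here. Since
$\int_0^\infty4q^2ye^{-2qy}dy=1$, the convolution theorem gives
\[
\widehat{g\psi}(-k)=\int_0^\infty dy\,e^{-ky}\,\widehat{b_y\psi_y}(-k)
\qquad(k>0)\,.
\]
By the Cauchy--Schwarz inequality in $y$ and Plancherel's theorem,
\begin{equation}
\delta\le\|g\psi\|_-^2\le\frac12\iint|b_y\psi_y|^2\,dx\,dy\,,
\label{eq:area}
\end{equation}
where the integral is over the upper half-plane. We also have
\begin{equation}
\iint\frac{|b_y|^2}y\,dx\,dy=2\,,\qquad
|\psi_y(x)|^2\le\frac1{4\pi y}\,,\qquad
\iint|\psi_y|^4\,dx\,dy\le\frac1{4\pi}\,.
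\label{eq:three}
\end{equation}
The first relation follows from Plancherel's theorem and the second from
Cauchy--Schwarz. The third is Carleman's inequality. To verify it, write its
left-hand side as $\int_0^\infty|\widehat{\psi^2}(k)|^2dk/(4\pi k)$ and apply
Cauchy--Schwarz to the convolution over $[0,k]$ which defines
$\widehat{\psi^2}(k)$.

The first two relations and~\eqref{eq:area} give $\|g\psi\|_-^2\le1/(4\pi)$. As
$Q(g\psi)<0$, it follows that
\begin{equation}
\|g\psi\|_*^2\le\frac1{2\pi}\,.
\label{eq:bounded}
\end{equation}
Next, H\"older's inequality gives
\[
2\delta\le\iint|b_y\psi_y|^2
\le\Bigl(\sup_{x,y}\,y|b_y(x)\psi_y(x)|\Bigr)^{2/3}
\left(\iint\frac{|b_y|^2}y\right)^{2/3}\left(\iint|\psi_y|^4\right)^{1/3}.
\]
By~\eqref{eq:three}, there is a point at which $y|b_y(x)\psi_y(x)|\ge\delta'$,
where $\delta'>0$ depends only on $\delta$. A transformation~\eqref{eq:affine}
moves this point to $(x,y)=(0,1)$ and preserves the value there.

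Make this transformation for each $l$, and pass to a subsequence along which
$\psi_l$ and $g_l'$ converge weakly in $L^2$. The quantities $\psi(i)$ and
$b_1(0)$ are bounded linear functionals of $\psi$ and $g'$ respectively, so both
weak limits are nonzero. This proves (a); from now on $\psi$ denotes the limit.

Suppose that $g_l(0)\to\infty$ along a subsequence. By~\eqref{eq:holder},
$g_l\psi_l/g_l(0)\to\psi$ as tempered distributions. By~\eqref{eq:bounded}, this
forces $\|\psi\|_*=0$, which is impossible for a nonzero element of $L^2$. Hence
$g_l(0)$ is bounded, and (b) follows from~\eqref{eq:holder} and the
Arzel\`a--Ascoli theorem. Finally, $g_l(x)\le c(1+|x|)^{1/2}$, so
$g_l\psi_l\to g\psi$ as tempered distributions. With~\eqref{eq:bounded}, this
gives (c). \QED

\subsection{Proof of (I)}

Suppose that $C_N=1/(24\pi)$. Then there are $g_l\in\GG$ with $\|g_l'\|=1$, and
orthonormal families $(\psi_{l,n})_n$ of at most $N$ members, for which the
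remainders $R_l$ in~\eqref{eq:remainder} tend to zero. Passing to a subsequence
and decreasing $N$ if necessary, we may assume that each family has exactly $N$
members. After relabelling, $Q(g_l\psi_{l,1})\le-1/(48\pi N)$ for large $l$.

Apply Lemma~\ref{lem:compact} to $g_l$ and $\psi_{l,1}$, transforming the other
members of each family in the same way. This leaves $R_l$ unchanged. We may then
assume that $g_l\to g\not\equiv0$ locally uniformly and that
$\psi_{l,n}\to\psi_n$ weakly for each $n\le N$, with $\psi_1\ne0$. Let
$\mathscr E\subset\HH_+$ be the span of $\psi_1,\dots,\psi_N$.

\medskip\noindent{\em Step 1: the limiting change of variable.}
Choose a connected component $I$ of $\{g>0\}$ and a point $x_0\in I$.
By~\eqref{eq:holder}, the integral of $g^{-2}$ diverges at both ends of $I$,
whether they are finite or infinite. Thus~\eqref{eq:U} defines a
$C^1$-diffeomorphism $V:I\to\RR$ and an operator $U$ on $L^2(\RR)$. The kernel of
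$U$ consists of the functions which vanish on $I$. Its adjoint is the isometry
given by $U^*\varphi=(\varphi\circ V)/g$ on $I$ and $U^*\varphi=0$ elsewhere.

Let $U_l$ be the unitary associated with $g_l$ and the same base point $x_0$. If
$\varphi$ is continuous and compactly supported, then $U^*\varphi$ has compact
support in $I$, and $U_l^*\varphi\to U^*\varphi$ uniformly on that support. Hence
$\ip{U^*\varphi}{U_l^*\varphi}\to\|\varphi\|^2$. As $U_l^*$ and $U^*$ are
isometries, we conclude that $U_l^*\to U^*$ strongly.

\medskip\noindent{\em Step 2: consequences of $R_l\to0$.}
Let $\eta>0$. If $\widehat\varphi$ is supported in $[\eta,\infty)$, the first sum
on the right of~\eqref{eq:remainder} gives
\[
|\ip{U_l^*\varphi}{\psi_{l,n}}|^2\le\eta^{-1}\|\varphi\|^2R_l\qquad(n\le N)\,.
\]
If $\widehat\varphi$ is supported in $(-\infty,-\eta]$, the second sum gives
\[
\Bigl\|P_+U_l^*\varphi-\sum_{n\le N}\ip{\psi_{l,n}}{U_l^*\varphi}\psi_{l,n}
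\Bigr\|^2\le\eta^{-1}\|\varphi\|^2R_l\,.
\]
By Step 1, the inner products converge. Taking weak limits, and using the fact
that $\eta$ is arbitrary, we obtain
\begin{equation}
U\mathscr E\subset\HH_-\,,\qquad P_+U^*\HH_-\subset\mathscr E\,.
\label{eq:inclusions}
\end{equation}
Now define
\[
\Nn=\{\phi\in\HH_+:U\phi\in\HH_-\}\,.
\]
The first inclusion in~\eqref{eq:inclusions} says that $\mathscr E\subset\Nn$. If
$\phi\in\Nn$ is orthogonal to $\mathscr E$, the second shows that $U\phi$ is
orthogonal to $\HH_-$, and hence is zero. Then $\phi$ vanishes on $I$, so
$\phi=0$ by (H1). Therefore $\Nn=\mathscr E$, and $\Nn$ is nonzero and
finite-dimensional.

\medskip\noindent{\em Step 3: a contradiction.}
Consider the bounded function
\[
\Psi(x)=\int_{x_0}^x\psi_1(y)^2\,dy\,,\qquad\hbox{for which}\qquad
\Psi(X(v))=\int_0^v(U\psi_1)(w)^2\,dw\,.
\]
(The integrands are squares, not squared moduli.) Since $\psi_1\in\HH_+$, the
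Fourier transform of $\psi_1^2$ is supported in $[0,\infty)$, and so is that of
$\Psi$. Since $U\psi_1\in\HH_-$, the Fourier transform of $\Psi\circ X$ is
supported in $(-\infty,0]$. By (H2) and the identity
$U(\Psi\phi)=(\Psi\circ X)\,U\phi$, multiplication by $\Psi$ maps $\Nn$ into
itself.

This map has an eigenvector $\phi\in\Nn$, because $0<\dim\Nn<\infty$. By (H1),
$\phi$ is nonzero almost everywhere, so $\Psi$ is constant. Hence $\psi_1=0$.
This contradiction proves (I).

\section{Lower bounds on the constants}\label{sect:trial}

\subsection{States in a logarithmic coordinate}

Our trial states are built from the modes $(x+i0)^{-1/2+is}$ familiar from the
Unruh effect~\cite{Unruh}. Let $F$ be entire, bounded in the strip
$0\le\Im t\le\pi$, and square-integrable on both edges of the strip. Set
\[
\psi_F(z)=z^{-1/2}F(\log z)\qquad(0\le\arg z\le\pi)\,.
\]
Substituting $x=\pm e^t$, we find
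\begin{equation}
\|\psi_F\|^2=\int\bigl(|F(t)|^2+|F(t+i\pi)|^2\bigr)\,dt\,.
\label{eq:norm}
\end{equation}
Since $|\psi_F(z)|\le c|z|^{-1/2}$, contour integration shows that the Cauchy
integral of the boundary values of $\psi_F$ vanishes in the lower half-plane and
reproduces $\psi_F$ in the upper half-plane. Thus $\psi_F\in\HH_+$.

For real $h\in C_0^\infty(\RR)$, let $g(x)=\sqrt x\,h(\log x)$ for $x>0$ and
$g(x)=0$ otherwise. Then $g\in C_0^\infty(\RR)$, and
\[
\int j_{\psi_F}g^2\,dx=\int h^2\,\Im\overline FF'\,dt\,,\qquad
\|g'\|^2=\int\left(h'^2+\tfrac14h^2\right)dt\,.
\]
The function $\psi_F$ may be singular at the origin. However,
$\psi_F(\cdot+i\epsilon)$ belongs to $\Rr$, and converges to $\psi_F$ as
$\epsilon\to0^+$ both in $L^2$ and in $C^1$ on the support of $g$. For a finite
orthonormal family, this convergence persists after applying the Gram--Schmidt
procedure to the approximants. Consequently, if $\psi_{F_1},\dots,\psi_{F_N}$ are
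orthonormal, then
\begin{equation}
C_N\int\left(h'^2+\tfrac14h^2\right)dt
\ge-\sum_{n=1}^N\int h^2\,\Im\overline{F_n}F_n'\,dt\,.
\label{eq:trial}
\end{equation}

\subsection{Proof of (II)}

We fill the modes which carry negative flux on the positive half-line. For
$S\ge1$ and $n\in\ZZ$, define
\[
G(t)=\int_0^S\frac{ds}{2\pi}\,\frac{e^{-ist}}{\sqrt{1+e^{2\pi s}}}\,,\qquad
F_n(t)=\sqrt{\frac{2\pi}S}\;G\left(t-\frac{2\pi n}S\right).
\]
The functions $\sqrt{2\pi/S}\,e^{2\pi ins/S}$ form an orthonormal basis of
$L^2((0,S),ds/2\pi)$. Hence the $\psi_{F_n}$ are orthonormal, by~\eqref{eq:norm}
and Plancherel's theorem. Parseval's identity for the same basis gives, for every
real $t$,
\begin{equation}
-\sum_{n\in\ZZ}\Im\overline{F_n(t)}F_n'(t)
=\int_0^S\frac{ds}{2\pi}\,\frac s{1+e^{2\pi s}}
=\frac1{96\pi}+O(Se^{-2\pi S})\,.
\label{eq:sea}
\end{equation}

To truncate the sum, we integrate by parts once in $G$ and twice in $G'$,
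obtaining
\[
|G(t)|\le\frac c{|t|}\,,\qquad
|G'(t)|\le c\left(\frac1{t^2}+\frac{Se^{-\pi S}}{|t|}\right)
\]
with $c$ independent of $S$. For an integer $M\ge3$, put $S=\log M$ and
$T=\pi M/S$. If $|t|\le T$ and $|n|>M$, then $|t-2\pi n/S|\ge\pi|n|/S$. Therefore
\[
\sum_{|n|>M}|F_n(t)F_n'(t)|
\le cS^2\left(\frac1{M^2}+\frac{e^{-\pi S}}M\right)=O(T^{-2})\qquad(|t|\le T)\,.
\]
So the terms with $|n|\le M$ in~\eqref{eq:sea} contribute $1/(96\pi)+O(T^{-2})$,
uniformly on $[-T,T]$.

Now take $h(t)=h_0(t/T)$ for a fixed real, nonzero $h_0\in C_0^\infty(-1,1)$. Then
$\|h'\|^2/\|h\|^2=O(T^{-2})$, and~\eqref{eq:trial} gives
\[
C_{2M+1}\ge\frac1{24\pi}-O\left(\frac{(\log M)^2}{M^2}\right).
\]
Since $C_N$ is nondecreasing and at most $1/(24\pi)$, this proves (II).

\subsection{Proof of (III)}

Write $t=\pi u$ and choose
\[
F(\pi u)=(5-9iu-6u^2)\,e^{-u^2/2+iu}\,,\qquad h(\pi u)=e^{-3u^2/4}\,.
\]
Inequality~\eqref{eq:trial} extends to this $h$ by a cutoff. For real $u$, direct
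calculation gives
\begin{align*}
|F(\pi u)|^2&=(25+21u^2+36u^4)\,e^{-u^2}\,,\\
|F(\pi u+i\pi)|^2&=(400+201u^2+36u^4)\,e^{-u^2-1}\,,\\
\pi\,\Im\overline{F(\pi u)}F'(\pi u)&=(-20-33u^2+36u^4)\,e^{-u^2}\,.
\end{align*}
The required integrals are Gaussian moments:
\begin{gather*}
\|\psi_F\|^2=\pi^{3/2}\left(\frac{125}2+\frac{1055}{2e}\right),\qquad
\int h^2\,\Im\overline FF'\,dt=-\frac{557}{25}\sqrt{\frac{2\pi}5}\,,\\
\int\left(h'^2+\tfrac14h^2\right)dt=\frac{\pi^2+3}{4\pi}\sqrt{\frac{2\pi}3}\,.
\end{gather*}
Applying~\eqref{eq:trial} to $F/\|\psi_F\|$, we conclude that
\[
\pi C_1\ge\frac{89.12\,\sqrt{3\pi/5}}{(\pi^2+3)(62.5+527.5/e)}
>\frac{89.12\times1.3729}{12.87\times256.56}>\frac{122.35}{3302}>\frac1{27}\,.
\]

\section{Existence of an extremiser}\label{sect:extremal}

Call a pair $(g,\psi)$ {\em admissible} if $g$ is real, $g'\in L^2$,
$\psi\in\HH_+$ and $\|g\psi\|_*<\infty$. Statement (IV) asserts that
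\begin{equation}
Q(g\psi)\ge-C_1\|g'\|^2\|\psi\|^2
\label{eq:extended}
\end{equation}
for all admissible pairs, with equality for some pair with $g'\ne0$ and
$\psi\ne0$. We need a density result, which we prove by a commutator estimate of
Friedrichs type. Let $\DD\subset\Rr$ be the set of $\phi$ with
$\widehat\phi\in C_0^\infty(0,\infty)$.

\begin{Lem}\label{lem:dense}
If $(g,\psi)$ is admissible, there are $\phi_n\in\DD$ such that
$\|\phi_n-\psi\|\to0$ and $\|g\phi_n-g\psi\|_*\to0$.
\end{Lem}

\Proof It suffices to find $\phi_n\in\DD$ converging to $\psi$ in $L^2$ with
$\|g\phi_n\|_*$ bounded. Indeed, $g\phi_n$ then converges weakly to $g\psi$ in
$\dot H^{1/2}$, and suitable convex combinations converge strongly.

Let $\theta$ be smooth and nondecreasing, with $\theta(k)=0$ for $k\le1$ and
$\theta(k)=1$ for $k\ge2$. Put $\omega_n(k)=\theta(nk)-\theta(k/n)$, and let
$\Omega_n$ be the corresponding Fourier multiplier. Let $\chi_n(x)=\chi(x/n)$,
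where $\chi\in C_0^\infty(\RR)$ takes values in $[0,1]$ and equals $1$ near the
origin. Then $\phi_n=\Omega_n\chi_n\psi$ belongs to $\DD$ and converges to $\psi$
in $L^2$. We write
\begin{equation}
g\phi_n=\Omega_n(\chi_ng\psi)+(g\Omega_n-\Omega_ng)\chi_n\psi\,.
\label{eq:split}
\end{equation}

For the first term, we have $g(x)^2\le c(1+|x|)$ and, by scaling,
\[
\int\frac{|\chi_n(x)-\chi_n(y)|^2}{(x-y)^2}\,dy\le\frac c{n+|x|}\,.
\]
The double integral defining the seminorm therefore gives
$\|\chi_ng\psi\|_*\le\|g\psi\|_*+c\|\psi\|$. Applying $\Omega_n$ does not increase
the seminorm.

For the second term, considering $|q|\le1$ and $|q|\ge1$ separately shows that
\[
\int|k|\,|\theta(k-q)-\theta(k)|^2\,dk\le cq^2\,.
\]
This estimate is invariant under dilations of $\theta$, so it holds for
$\omega_n$, uniformly in $n$. If $g\in C_0^\infty(\RR)$, the convolution theorem
and Cauchy--Schwarz give
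\begin{align*}
\|(g\Omega_n-\Omega_ng)\varphi\|_*^2
&\le\|\varphi\|^2\iint\frac{dk\,dq}{(2\pi)^2}\,|k|\,|\widehat g(q)|^2\,
|\omega_n(k-q)-\omega_n(k)|^2\\
&\le c\|g'\|^2\|\varphi\|^2\,.
\end{align*}
When $\varphi\in L^2$ has compact support, $\Omega_n\varphi$ is a Schwartz
function, and the final bound extends to our $g$ by~\eqref{eq:holder}
and~\eqref{eq:cutoff}. Thus both terms in~\eqref{eq:split} are bounded in
$\dot H^{1/2}$. \QED

Inequality~\eqref{eq:extended} holds for $\psi\in\DD$ and all real $g$ with
$g'\in L^2$, by~\eqref{eq:holder} and~\eqref{eq:cutoff}. Lemma~\ref{lem:dense}
extends it to all admissible pairs.

To obtain equality, choose $g_l\in\GG$ and $\psi_l\in\Rr$ with
$\|g_l'\|=\|\psi_l\|=1$ and $Q(g_l\psi_l)\to-C_1$. Since $C_1>0$ by (III), we may
assume that the conclusions of Lemma~\ref{lem:compact} hold, with an admissible
limit $(g,\psi)$. The Hermitian forms
\[
B_l(\phi,\varphi)=Q(g_l\phi,g_l\varphi)+C_1\ip\phi\varphi
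\]
are nonnegative on $\Rr$, and $B_l(\psi_l,\psi_l)\to0$.

Fix $\phi\in\DD$. Then $g_l\phi\to g\phi$ in $L^2$ and $\|(g_l\phi)'\|$ is
bounded. The inequality $\|u\|_*^2\le\|u\|\,\|u'\|$ shows that
$g_l\phi\to g\phi$ strongly in $\dot H^{1/2}$. In particular, $B_l(\phi,\phi)$ is
bounded, so $B_l(\phi,\psi_l)\to0$ by Cauchy--Schwarz. Passing to the limit gives
\[
Q(g\phi,g\psi)=-C_1\ip\phi\psi\qquad(\phi\in\DD)\,.
\]
By Lemma~\ref{lem:dense} we may let $\phi\to\psi$, obtaining
$Q(g\psi)=-C_1\|\psi\|^2$. As $\psi\ne0$ and $\|g'\|\le1$, comparison
with~\eqref{eq:extended} shows that $\|g'\|=1$ and that equality holds there.
This proves (IV).

\section{Conclusion}

We have found the sharp flux quantum inequality for systems of arbitrarily many
right-moving fermions:
\[
\sum_n\int j_{\psi_n}(x)|g(x)|^2\,dx\ge-\frac\hbar{24\pi m}\int|g'(x)|^2\,dx\,.
\]
Its constant is one third of that in~\cite{EFV}, and equals the conformal field
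theory constant for central charge $1/2$. It is approached by Slater
determinants, so coherence between different particle numbers is not needed.

For each fixed particle number a strictly better inequality holds, uniformly in
the weight. The reason is that saturation would make the space $\Nn$ of
Sect.~\ref{sect:strict} nonzero and finite-dimensional, which is impossible. In
particular, the conformal constant is not the answer to the one-particle problem.
The best one-particle constant is attained, and improves on~\eqref{eq:EFV} by a
factor strictly between $3$ and $27/8$. Its exact value remains open, and our
compactness argument gives no numerical lower bound on the gap $1/(24\pi)-C_1$.

\begin{thebibliography}{99}\small
\bibitem{Allcock} G.R. Allcock, The time of arrival in quantum mechanics III,
Ann. Phys. {\bf 53} (1969) 311.
\bibitem{Barbier} M. Barbier, Quantum backflow for many-particle systems,
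arXiv:2005.14685.
\bibitem{BG} M. Barbier and A. Goussev, Quantum backflow for two identical
particles, arXiv:2412.07898.
\bibitem{BCL} H. Bostelmann, D. Cadamuro and G. Lechner, Quantum backflow and
scattering, Phys. Rev. A {\bf 96} (2017) 012112; arXiv:1703.04597.
\bibitem{BM} A.J. Bracken and G.F. Melloy, Probability backflow and a new
dimensionless quantum number, J. Phys. A {\bf 27} (1994) 2197.
\bibitem{Dawson} S.P. Dawson, A quantum weak energy inequality for the Dirac
field in two-dimensional flat spacetime, arXiv:gr-qc/0508058.
\bibitem{EFV} S.P. Eveson, C.J. Fewster and R. Verch, Quantum inequalities in
quantum mechanics, Ann. Henri Poincar\'e {\bf 6} (2005) 1;
arXiv:math-ph/0312046.
\bibitem{FH} C.J. Fewster and S. Hollands, Quantum energy inequalities in
two-dimensional conformal field theory, Rev. Math. Phys. {\bf 17} (2005) 577;
arXiv:math-ph/0412028.
\bibitem{FKK} C.J. Fewster and H.J. Kirk-Karakaya, Repeated quantum backflow and
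overflow, Proc. R. Soc. A (2025).
\bibitem{Flanagan} \'E.\'E. Flanagan, Quantum inequalities in two-dimensional
Minkowski spacetime, Phys. Rev. D {\bf 56} (1997) 4922.
\bibitem{Garnett} J.B. Garnett, {\em Bounded Analytic Functions} (Academic Press,
New York, 1981).
\bibitem{Gerard} P. G\'erard, Description du d\'efaut de compacit\'e de
l'injection de Sobolev, ESAIM Control Optim. Calc. Var. {\bf 3} (1998) 213.
\bibitem{Lieb} E.H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and
related inequalities, Ann. of Math. {\bf 118} (1983) 349.
\bibitem{Unruh} W.G. Unruh, Notes on black-hole evaporation, Phys. Rev. D
{\bf 14} (1976) 870.
\bibitem{Vollick} D.N. Vollick, Quantum inequalities in curved two-dimensional
spacetimes, Phys. Rev. D {\bf 61} (2000) 084022.
\end{thebibliography}

\end{document}
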